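\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spanning Euler Tours in Hypergraphs via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian and Shan proved that a hypergraph of corank $c\geq 3$ and rank $k$ has a spanning Euler tour if each pair of vertices lies in at least $k$ edges and the number $n$ of vertices is large enough. Their bound on $n$ is at least quadratic in $k$, and for $k>2c$ it depends on the edge multiplicities and can be exponential. We give a short proof whose only tools are Hall's marriage theorem and Euler's theorem for graphs. It needs only $n\geq\max\{k+1,4k-9\}$, whatever the corank $c\geq 3$ and the multiplicities, and it yields all three parts of their theorem. The tour is found by one bipartite matching and one pass through the vertices.
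\end{abstract}

\subjclass[2010]{05C65, 05C45, 05C70, 05B05}
\keywords{spanning Euler tour; eulerian hypergraph; Hall's theorem; spanning hypertree; universal cycle}

\maketitle

\section{Introduction}

A connected graph has an Euler tour exactly when its degrees are even, whereas the corresponding decision problem for $3$-uniform hypergraphs is NP-complete \cite{LN}. Sufficient conditions are therefore of interest, all the more because Euler tours in hypergraphs are closely tied to universal cycles \cite{CDG} and to orderings of the blocks of a design \cite{DS}. The purpose of this note is to give an elementary proof of the minimum degree theorem of Bahmanian and Shan \cite{BSh}. We begin with the terminology.

A {\it hypergraph} $\cG=(V,E)$ consists of a finite set $V$ of {\it vertices} and a finite multiset $E$ of subsets of $V$, called {\it edges}. Copies of the same set count as different edges. The {\it rank} and the {\it corank} are the largest and the smallest size of an edge. The {\it degree} $\deg(P)$ of $P\subseteq V$ is the number of edges containing $P$, and $\delta_r(\cG)$ is the least degree of an $r$-subset of $V$. A {\it closed walk} is a cyclic sequence $v_1,e_1,\dots,v_t,e_t$ in which $v_i$ and $v_{i+1}$ are distinct vertices of the edge $e_i$ (with $v_{t+1}=v_1$). It is an {\it Euler tour} if each edge occurs in it exactly once, and it is {\it spanning} if $V=\{v_1,\dots,v_t\}$. An {\it Euler family} is a collection of closed walks in which, altogether, each edge occurs exactly once.

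Bahmanian and \v Sajna \cite{BSa} characterized the hypergraphs with an Euler family by means of Lov\'asz's parity factor theorem \cite{Lov}. \v Sajna and Wagner \cite{SW} found Euler tours in all $k$-uniform hypergraphs with $k\geq3$, $\delta_{k-1}\geq 1$, and at least two edges. To state the result of \cite{BSh}, call an $n$-vertex hypergraph {\it $(n,c,k,\mu)$-admissible} if it has corank $c\geq 3$, rank $k$, maximum edge multiplicity $\mu$, and $n\geq g(c,k,\mu)$, where
\[
g(c,k,\mu)=
\begin{cases}
7 & \text{if } c=k=3,\\
10 & \text{if } c=3,\ k=4,\\
\binom k2+1 & \text{if } c\geq 4,\ k\leq 2c-2,\\[2pt]
(4c^2+k^2-3k+2)/(4c-2k+2) & \text{if } 2c-1\leq k\leq 2c,\\[2pt]
2\mu(k-1)(2^{k-c-1}-2^c+1)+\binom k2+1 & \text{if } k>2c.
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 1.3]{BSh}}]\label{main}
Let $\cG$ be $(n,c,k,\mu)$-admissible. Each of the following implies that $\cG$ has a spanning Euler tour.
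\begin{itemize}
\item[(i)] $\delta_2(\cG)\geq k$;
\item[(ii)] $\delta_3(\cG)\geq 1$ and $n\geq k^2-3k+5$;
\item[(iii)] $\delta_r(\cG)\geq 1$ for some $r$ with $4\leq r\leq k$.
\end{itemize}
\end{theorem}

The original proof, the only one we know of, sets aside a spanning tree of the incidence graph and applies the parity factor theorem to what remains. A minimum barrier is then ruled out by discharging, after estimates on its components that split into cases according to $c$, $k$, and the size of the component. We avoid these steps, and obtain Theorem \ref{main} from the following stronger statement.

\begin{theorem}\label{linear}
Let $\cG$ be an $n$-vertex hypergraph of corank at least three and rank $k$. If $\delta_2(\cG)\geq k$ and $n\geq\max\{k+1,4k-9\}$, then $\cG$ has a spanning Euler tour.
\end{theorem}

In particular, every pairwise balanced design with block sizes between $3$ and $k$, index at least $k$, and at least $\max\{k+1,4k-9\}$ points has a universal cycle of rank two, and so has a Hamiltonian block-intersection graph.

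Here is the idea. Put the vertices in any order. By Hall's theorem, we can give each vertex one edge that reaches an earlier vertex and one that reaches a later vertex (with the obvious exceptions at the two ends), using no edge twice. The backward edges make the tour connected and spanning. The forward edges correct the parities of the vertices, one at a time.

Several ingredients have precedents. Reserving a tree for connectivity, and reducing (ii) and (iii) to (i), are both taken from \cite{BSh}. Using a second tree to correct parities is Jaeger's argument for spanning Eulerian subgraphs \cite{Jae}, and Gu, Lai, and Song \cite{GLS} have extended his theorem to hypergraphs. An Euler tour may not discard edges, so we reroute an edge through a third vertex where Jaeger would delete it; rerouting of edges also appears in \cite{SW}. Reading two trees off one vertex ordering is familiar from the work of Itai and Rodeh \cite{IR}.

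Section \ref{prelim} contains the two lemmas that make up the proof, and Theorems \ref{linear} and \ref{main} are deduced in Section \ref{tours}. Two supplements follow, neither of which is used for these theorems. Subsection \ref{small} treats $\delta_2(\cG)<k$, and Section \ref{quasi} shortens the proof of the result of \cite{BSh} on Euler families.

\section{Preliminaries}\label{prelim}

To {\it trim} an edge is to replace it by a pair of its vertices. Suppose that the edges of $\cG$ can be trimmed so as to form a connected multigraph on $V$ with all degrees even. By Euler's theorem this multigraph has an Euler tour, and restoring the edges gives a spanning Euler tour of $\cG$. A {\it spanning hypertree} is a set of $|V|-1$ edges that can be trimmed to a spanning tree on $V$.

\subsection{Parity}

\begin{lemma}\label{parity}
A hypergraph of corank at least three with two edge-disjoint spanning hypertrees has a spanning Euler tour.
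\end{lemma}

\begin{proof}
Trim the hypertrees to spanning trees $T$ and $T'$. Root $T'$, and name the vertices $1,\dots,n$ in order of nonincreasing distance from the root, so that each $i<n$ has a parent $p_i>i$ in $T'$. Let $f_i$ be the edge that was trimmed to $\{i,p_i\}$, and choose a third vertex $z_i\in f_i$. Now trim $f_i$ to $\{z_i,p_i\}$ instead, keep $T$, and trim all remaining edges arbitrarily.

For $i=1,\dots,n-1$ in turn, if $i$ has odd degree in the current multigraph, change the trimming of $f_i$ from $\{z_i,p_i\}$ to $\{z_i,i\}$. This alters only the degrees of $i$ and $p_i$, each by one. It therefore makes the degree of $i$ even and does not disturb $1,\dots,i-1$. At the end the vertices $1,\dots,n-1$ have even degree, and hence so does $n$. The multigraph still contains $T$, so it is connected.
\end{proof}

\subsection{Spanning Hypertrees}

We use Hall's theorem \cite{Hall}: a finite family of sets has a system of distinct representatives if, for every $m$, any $m$ of the sets together contain at least $m$ elements.

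\begin{lemma}\label{trees}
Let $\cG$ be an $n$-vertex hypergraph whose edges have size between $2$ and $k$. If $\delta_2(\cG)\geq k$ and $n\geq\max\{k+1,4k-9\}$, then $\cG$ has two edge-disjoint spanning hypertrees.
\end{lemma}

\begin{proof}
Let $V=\{1,\dots,n\}$. A {\it request} is a pair $(v,A)$, where $v\in V$ and $A$ is a nonempty set equal to $\{w\in V:w<v\}$ or to $\{w\in V:w>v\}$. An edge {\it serves} $(v,A)$ if it contains $v$ and meets $A$. It is enough to serve all requests by distinct edges. Indeed, the requests of the first kind then join each $v>1$ to a smaller vertex, which gives a spanning tree, and those of the second kind join each $v<n$ to a larger vertex, which gives another.

Suppose that this cannot be done. By Hall's theorem there is a set $R$ of $m$ requests such that the number $t$ of edges serving at least one member of $R$ satisfies $t<m$. We bound $t$ from both sides.

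Each request is served by at least $k$ edges. Since $km>kt$, some edge serves more than $k$ members of $R$. This edge has at most $k$ vertices, so $R$ contains both requests of some vertex $v$. Every edge through $v$ serves one of these two. Each of the $n-1$ pairs through $v$ lies in at least $k$ edges, and an edge contains at most $k-1$ of these pairs. As $n>k$, we get
\begin{equation}\label{lower}
t\geq\deg(\{v\})\geq\frac{k(n-1)}{k-1}>n.
\end{equation}

Next, count the triples consisting of a request $(u,A)\in R$, a vertex $w\in A$, and an edge $e\supseteq\{u,w\}$. There are at least $k\sum_{(u,A)\in R}|A|$ of them. There are also at most $tk(k-1)$, because $e$ is one of the $t$ edges and the ordered pair $(u,w)$ determines the request. No value of $|A|$ occurs for more than two requests, so
\[
(k-1)t\geq\sum_{(u,A)\in R}|A|\geq\underbrace{1+1+2+2+\cdots}_{m\text{ terms}}\geq\frac{m(m+2)}4\geq\frac{(t+1)(t+3)}4>\frac{t(t+4)}4.
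\]
Thus $t<4k-8$, that is, $t\leq 4k-9\leq n$. This contradicts \eqref{lower}.
\end{proof}

\section{Spanning Euler Tours}\label{tours}

\subsection{Proof of Theorem \ref{linear}}
Lemma \ref{trees} provides two edge-disjoint spanning hypertrees, and Lemma \ref{parity} turns them into a spanning Euler tour. \qed

\medskip
The construction takes polynomial time. It consists of one bipartite matching between requests and edges, one pass through the vertices, and one Euler tour in a multigraph.

\subsection{Proof of Theorem \ref{main}}
We only have to check the hypotheses of Theorem \ref{linear}. Admissibility gives
\begin{equation}\label{order}
n\geq\tbinom k2+1.
\end{equation}
Indeed, $g(c,k,\mu)-\binom k2-1$ equals $(k-1)/4$ if $k=2c-1$, equals $k(k-2)/2$ if $k=2c$, and is visibly nonnegative in the other cases (for $k>2c$ we have $2^{k-c-1}\geq 2^c$). Now $\binom k2\geq k$ for $k\geq3$, and
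\[
\tbinom k2+1-(4k-9)=\tfrac12(k-4)(k-5)\geq 0
\]
for every integer $k$. Hence $n\geq\max\{k+1,4k-9\}$, which settles (i).

For (ii) and (iii), we show that every pair $P$ of vertices has degree at least $k$. In case (ii), the edges containing $P$ cover the other $n-2$ vertices, so
\[
\deg(P)\geq\frac{n-2}{k-2}\geq\frac{k^2-3k+3}{k-2}>k-1.
\]
In case (iii), every $4$-set extends to an $r$-set and so lies in an edge. Thus the edges containing $P$ cover all pairs of the other vertices. By \eqref{order} we have $n-2\geq(k-2)(k+1)/2$, and therefore
\[
\deg(P)\geq\frac{(n-2)(n-3)}{(k-2)(k-3)}\geq\Big(\frac{n-2}{k-2}\Big)^2\geq\frac{(k+1)^2}4\geq k.
\]
This completes the proof. \qed

\subsection{Smaller 2-degree}\label{small}
At the price of a deeper tool in place of Lemma \ref{trees}, Lemma \ref{parity} also reaches the $2$-designs of small index that \cite{BSh} leaves open, provided they have enough points. Frank, Kir\'aly, and Kriesell \cite{FKK} proved that a hypergraph has two edge-disjoint spanning hypertrees if and only if, for every partition of $V$ into $p$ nonempty parts, at least $2(p-1)$ edges meet more than one part.

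\begin{proposition}
An $n$-vertex hypergraph $\cG$ of corank at least three and rank $k$ has a spanning Euler tour if $n\,\delta_2(\cG)\geq 2k(k-1)$.
\end{proposition}

\begin{proof}
A partition into $p$ parts separates each vertex from at least $p-1$ others, so it separates at least $n(p-1)/2$ pairs. Hence at least $\delta_2(\cG)\,n(p-1)/(k(k-1))\geq 2(p-1)$ edges meet more than one part, and Lemma \ref{parity} applies.
\end{proof}

\section{Quasi-Eulerian Hypergraphs}\label{quasi}

In this section, we observe that the other result of \cite{BSh} can also be proved without minimum barriers. Here we keep the factor criterion used there, and condense the discharging into one inequality.

The {\it incidence graph} $G$ of $\cG=(V,E)$ is the bipartite graph on $V\cup E$ that joins $v$ to $e$ when $v\in e$. Its edges are called {\it flags}, and $\cG$ is {\it $\ell$-flag-connected} if no set of fewer than $\ell$ flags separates two members of $V$ in $G$. We write $\eps(A,B)$ for the number of flags between $A$ and $B$. By \cite[Corollary 6.2]{BSa}, a consequence of \cite{Lov}, $\cG$ has an Euler family if and only if all disjoint sets $S\subseteq E$ and $T\subseteq V\cup E$ satisfy
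\begin{equation}\label{crit}
2|S|+\sum\nolimits_{u\in T}\deg_{G-S}(u)-2|T\cap E|\geq q(S,T),
\end{equation}
where $q(S,T)$ counts the components $C$ of $G-(S\cup T)$ with $\eps(T,C)$ odd.

\begin{theorem}[{\cite[Theorem 1.1]{BSh}}]
A $(1+\lceil k/c\rceil)$-flag-connected hypergraph of corank $c\geq3$ and rank $k$ has an Euler family.
\end{theorem}

\begin{proof}
Members of $S$ have degree at most $k$ in $G$, and members of $T\cap E$ have degree at least $c$ in $G-S$. So the left side of \eqref{crit} is at least the sum, over all components $C$ of $G-(S\cup T)$, of the nonnegative weights
\[
w(C):=\frac2k\,\eps(S,C)+\Big(1-\frac2c\Big)\eps(T,C).
\]
It remains to see that $w(C)\geq1$ when $\eps(T,C)$ is odd. If $\eps(T,C)\geq3$, this follows from $c\geq3$. Let $\eps(T,C)=1$. Then $C$ meets $V$, since otherwise $C$ is a single member of $E$ with at least three neighbors, all in $T$. Also $C$ does not contain $V$, since otherwise $\varnothing\neq T\subseteq E$ and each member of $T$ has at least three neighbors in $C$. Flag-connectivity now gives $\eps(S,C)\geq k/c$, so $w(C)\geq 2/c+(1-2/c)=1$.
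\end{proof}

\end{document}
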